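\documentclass[pra,aps,onecolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Optimal calibration cost of discrimination between unknown states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A receiver has to discriminate between $M$ unknown states of rank at most
$r$ in dimension $d$, given $n$ calibration copies of each. The smallest
worst-case excess over the Holevo--Helstrom error rate is determined up to
universal constant factors for all $M$, $r$, $d$ and $n$. This is done for
adaptive single-copy calibration, for collective calibration, and for
receivers that keep the copies in a quantum memory. For $M\le d$ and
$k=\min\{r,d/M\}$, an excess $\epsilon$ costs respectively of the order of
$dk^2/\epsilon^2$, $dk/\epsilon^2$ and $Mk^2/\epsilon^2$ copies per state.
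The last order is attained by solving the usual extremal equations with
swap operators in place of the unknown states.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The least error rate with which non-orthogonal states can be told apart is
given by the theory of Holevo, Helstrom, and Yuen, Kennedy and Lax
\cite{Holevo,Helstrom,YKL}. The measurement that attains it depends on the
states, and a receiver at the end of an unknown channel does not know them.
Je\v{z}ek \cite{Jezek} therefore considered a calibration stage, in which
Alice sends labelled copies of each letter of her alphabet to Bob. He
proposed to estimate the states and design the positive operator valued
measure (POVM) in a single likelihood maximization. His qubit simulations
indicated that a short calibration can suffice, but no bound on its length
was given.

Related problems were later solved under the names of programmable
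discrimination and quantum learning. Devices that are optimal on average are
known for pure states \cite{Sasaki,Bergou,HHH,Herzog} and for mixed qubits
\cite{Sentis10,Fanizza}, and for pure qubits they need no quantum memory
\cite{Sentis12}. Gu\c{t}\u{a} and Kot{\l}owski \cite{Guta} found the optimal
local asymptotics for two qubit states. In higher dimension, receivers based
on tomography and on state exponentiation were compared in
Ref.~\cite{Banchi}.

The best general guarantees that we know of come from tomography. A state of
rank $r$ in dimension $d$ can be reconstructed to trace distance $\epsilon$
from $\Theta(dr/\epsilon^2)$ copies measured collectively, or from
$\Theta(dr^2/\epsilon^2)$ copies measured one by one
\cite{Haah,OW,GKKT,CHLLS,NZ,Keskin}. If the copies are stored, random
dimension reduction \cite{Yoshida,LT} can first replace $d$ by the dimension
of the joint support of the letters. Less is known about necessity, because
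Bob does not have to learn the states. For two letters, Das and Magner
\cite{DM} proved that non-adaptive single-copy calibration needs
$\Omega(d^5)$ copies when $\epsilon$ is of order $1/d$. The lower bound for
estimating the trace distance (see Ref.~\cite{CGW}) implies that any binary
receiver needs $r^2/{\rm polylog}\,r$ copies, with no growth in $1/\epsilon$.

Here we find the cost of calibration up to universal constants, for every
alphabet size, rank, dimension and accuracy, and for three classes of
receivers. The main new ingredient is a set of matching lower bounds. They
cover adaptive strategies, and also receivers that measure the signal jointly
with the calibration copies and never form an estimate. When the ranks of
the letters add up to at most $d$, these bounds show that the methods just
listed have the optimal order. When the ranks add up to much more than $d$,
we show that discrimination is much cheaper than trace-distance tomography of
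the letters. We also give a receiver with quantum memory that is specified by
one set of extremal equations and needs no knowledge of the ranks.

Section \ref{std} recalls discrimination between known states. Section
\ref{upper} states the result and constructs the receivers, and section
\ref{lower} proves that they cannot be improved. Three special cases are
discussed in section \ref{examples}.

\section{Standard approach}
\label{std}

Alice uses $M\ge2$ equiprobable letters. They reach Bob as states
$\rho_1,\ldots,\rho_M$ on $\mathbb{C}^d$, $d\ge2$, each of rank at most $r$,
where $1\le r\le d$. The projector $P$ onto their joint support satisfies
\begin{equation}
 \Tr P\le D\equiv\min\{d,Mr\}.
\end{equation}
A POVM $\{E_i\}$ has the error rate
\begin{equation} \label{ER}
 {\rm ER}=1-\frac WM,\qquad W=\sum_i\Tr[E_i\rho_i].
\end{equation}
We write $W_{\rm opt}$ for the maximum of $W$. For two pure states,
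$W_{\rm opt}=1+\sqrt{1-|\langle\psi_1|\psi_2\rangle|^2}$ \cite{Helstrom}.

Two facts about this maximization are needed. First, it is clear from
(\ref{ER}) that
\begin{equation} \label{dual}
 Y\ge\rho_i\ \mbox{for all } i
 \quad\Longrightarrow\quad W_{\rm opt}\le\Tr Y .
\end{equation}
The choice $Y=P$ gives $W_{\rm opt}\le D$. Second, if $R_i$ are Hermitian
operators on a finite-dimensional space and the POVM $\{\Pi_i\}$ maximizes
$\sum_i\Tr[\Pi_iR_i]$, then \cite{Holevo,YKL}
\begin{equation} \label{extremal}
 \lambda\equiv\sum_iR_i\Pi_i=\lambda^\dagger,\qquad
 R_i\Pi_i=\lambda\Pi_i,\qquad \lambda\ge R_i .
\end{equation}
These extremal equations are usually stated for positive $R_i$. The general
case follows by adding a common multiple of the identity.

Below, $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ are the operator,
Hilbert--Schmidt and trace norms. Sums over continuous outcomes stand for
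integrals with respect to a state-independent measure.

\section{Discrimination from finite calibration}
\label{upper}

Suppose now that Bob knows only $M$, $d$ and $r$. He receives $n\ge1$
labelled copies of each letter, that is, the calibration state
$\omega=\bigotimes_i\rho_i^{\otimes n}$, followed by one signal. His most
general receiver is a POVM $\{\Pi_i\}$ on all $Mn+1$ systems. For an operator
$X$ on these systems let
\begin{equation}
 \av X=\Tr_{\rm cal}[(\omega\otimes\openone)X],
\end{equation}
where the trace is over the calibration copies. This map is positive and
unital. The signal is effectively measured by the POVM $E_i=\av{\Pi_i}$, and
Bob's ignorance costs him the excess error rate
\begin{equation}
 \Delta=(W_{\rm opt}-W)/M .
\end{equation}

We distinguish three classes of receivers.
\begin{itemize}
\item Class Q (quantum memory) contains all POVMs $\{\Pi_i\}$.
\item In class C (collective calibration) an arbitrary POVM $\{G_z\}$ is
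applied to $\omega$, and its outcome selects a POVM $\{E_i^z\}$ for the
signal. Thus $\Pi_i=\sum_zG_z\otimes E_i^z$.
\item Class S (single-copy calibration) is the part of C in which the copies
are measured one at a time, each once. The choice of the next copy and of its
measurement may depend on all earlier outcomes. The protocol of
Ref.~\cite{Jezek} belongs to this class.
\end{itemize}
Let $\Delta_{\rm Q}\le\Delta_{\rm C}\le\Delta_{\rm S}$ be the values of
$\inf_{\rm receiver}\sup_{\rm letters}\Delta$ in the three classes. We write
$f\asymp g$ if $f/g$ lies between two positive universal constants.

{\em Main result.} For $M\le d$ and $k=\min\{r,d/M\}$,
\begin{equation} \label{main1}
 \Delta_{\rm Q}\asymp\min\Bigl\{1,\sqrt{\frac{Mk^2}{n}}\Bigr\},\qquad
 \Delta_{\rm C}\asymp\min\Bigl\{1,\sqrt{\frac{dk}{n}}\Bigr\},\qquad
 \Delta_{\rm S}\asymp\min\Bigl\{1,\sqrt{\frac{dk^2}{n}}\Bigr\}.
\end{equation}
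For $M>d$ and every $r$,
\begin{equation} \label{main2}
 \Delta_{\rm Q}\asymp\Delta_{\rm C}\asymp\Delta_{\rm S}\asymp
 \frac dM\min\Bigl\{1,\sqrt{\frac{d+\ln M}{n}}\Bigr\}.
\end{equation}
The rest of this section proves the upper bounds. Note that
$\Delta\le\min\{1,D/M\}$ for every receiver, and that $D=Mk$ when $M\le d$.

We begin with class Q. Let $S_l$ exchange the signal with the $l$th
calibration copy, and put
\begin{equation} \label{swap}
 R_i=\frac1n\sum_{l\,\in\,{\rm copies\ of\ }\rho_i}S_l .
\end{equation}
These operators do not depend on the letters. Bob uses a POVM $\{\Pi_i\}$
that maximizes $\sum_i\Tr[\Pi_iR_i]$, and so satisfies (\ref{extremal}).

The analysis rests on the identity $\av{S_l}=\rho_i$ for a copy $l$ of
$\rho_i$, which also underlies state exponentiation \cite{LMR}. In what
follows, $\rho_i$ inside the brackets acts on the signal. Since
$S_l^2=\openone$, we have $\av{(S_l-\rho_i)^2}=\openone-\rho_i^2$. For two
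different copies, $\av{(S_l-\rho_i)(S_{l'}-\rho_i)}=0$, as is seen by tracing
out copy $l$ first. Hence
\begin{equation} \label{moments}
 \av{R_i}=\rho_i,\qquad \av{(R_i-\rho_i)^2}\le\openone/n .
\end{equation}
Consider the positive functional $\varphi(X)=\Tr[(\omega\otimes P)X]$. From
$\lambda\ge R_i$ we obtain $P\av\lambda P\ge\rho_i$, so (\ref{dual}) gives
\begin{equation} \label{twosums}
 W_{\rm opt}\le\varphi(\lambda)=\sum_i\varphi(R_i\Pi_i),
 \qquad\mbox{whereas}\qquad W=\sum_i\varphi(\rho_i\Pi_i).
\end{equation}
Subtracting and applying the Cauchy--Schwarz inequality, we find
\begin{equation}
 M\Delta\le\Bigl[\sum_i\varphi\bigl((R_i-\rho_i)^2\bigr)\Bigr]^{1/2}
 \Bigl[\sum_i\varphi(\Pi_i^2)\Bigr]^{1/2}
 \le\sqrt{\frac{M\,\Tr P}{n}}\,\sqrt{\Tr P},
\end{equation}
where (\ref{moments}) and $\sum_i\Pi_i^2\le\openone$ were used. Therefore
\begin{equation} \label{upQ}
 \Delta_{\rm Q}\le\frac{D}{\sqrt{Mn}},
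\end{equation}
which is the first upper bound in (\ref{main1}), with constant one.

The projector $P$ enters only the proof, so this receiver adapts by itself to
an approximate support. Let $P$ be any projector and let
$w=M^{-1}\sum_i\Tr[(\openone-P)\rho_i]$. We have
$\|(\openone-P)\rho_i\|_1\le\sqrt{\Tr[(\openone-P)\rho_i]}$, and
$\|\rho_i-P\rho_iP\|_1$ is at most twice this bound. The two relations
(\ref{twosums}) then hold up to errors $2M\sqrt w$ and $M\sqrt w$, so that
$\Delta\le\Tr P/\sqrt{Mn}+3\sqrt w$.

In classes C and S we let Bob form Hermitian estimates $\sigma_i$, which need
not be states. He maximizes $\sum_i\Tr[E_i\sigma_i]$ over the set
\begin{equation}
 {\cal P}=\Bigl\{\{E_i\}:\ E_i\ge0,\ \sum_iE_i\le\openone,\
 \sum_i\Tr E_i\le D\Bigr\}.
\end{equation}
He then adds $\openone-\sum_iE_i$ to $E_1$, which cannot decrease $W$. The
set ${\cal P}$ contains $\{PE_i^{\rm opt}P\}$, where $\{E_i^{\rm opt}\}$ is
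optimal for the true letters. Comparing Bob's choice with this element gives
\begin{equation} \label{plugin}
 \Delta\le\frac2M\,\Ex\sup_{\cal P}\sum_i
 \bigl|\Tr[E_i(\sigma_i-\rho_i)]\bigr| ,
\end{equation}
where $\Ex$ is the mean over the calibration outcomes. The operators $E_i$
share a total trace $D$. For this reason the estimates need not be accurate
in trace norm.

Put $h=d+\ln M$. We use the standard fact \cite{Vershynin} that the unit
sphere of $\mathbb{C}^d$ has a $\frac14$-net of at most $81^d$ vectors, and
that $\|X\|\le2\max|\langle u|X|u'\rangle|$ with $u,u'$ running over such
nets. For Hermitian $X$ one may take $u'=u$.

For class S we follow the operator-norm analysis of Ref.~\cite{GKKT}. Each
copy is measured by the POVM $d\,|v\rangle\langle v|\,{\rm d}v$, where
${\rm d}v$ is the uniform probability measure on unit vectors. The estimate
$\sigma_i$ is the sample mean of $(d+1)|v\rangle\langle v|-\openone$, and it
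is unbiased. For a unit vector $u$ let $y=(d+1)|\langle u|v\rangle|^2$.
H\"older's inequality, applied to each eigenvector of $\rho_i$, gives
\begin{equation}
 \Ex y^q\le(d+1)^q\,d\int|\langle u|v\rangle|^{2q+2}{\rm d}v
 =\frac{(d+1)^q\,(q+1)!}{(d+1)\cdots(d+q)}\le(q+1)! .
\end{equation}
Thus $\ln\Ex e^{t(y-\Ex y)}\le\sum_{q\ge2}(q+1)|t|^q\le6t^2$ for
$|t|\le\frac14$. There are at most $2M\cdot81^d\le e^{5h}$ choices of a sign,
a letter and a net vector. Bounding the exponential of the maximum by the sum
of the exponentials, we get
\begin{equation}
 \Ex\max_i\|\sigma_i-\rho_i\|\le2\,\frac{5h+6nt^2}{nt},
 \qquad 0<t\le\tfrac14 .
\end{equation}
For $n\ge16h$ we take $t=\sqrt{h/n}$. The supremum in (\ref{plugin}) is at
most $D\max_i\|\sigma_i-\rho_i\|$, so
\begin{equation} \label{upS}
 \Delta_{\rm S}\le44\,\frac DM\sqrt{\frac hn}.
\end{equation}
For $n<16h$ the same bound follows from $\Delta\le D/M$. This proves the
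upper bounds in (\ref{main2}). Since $h\le2d$ for $M\le d$, it also proves
the third one in (\ref{main1}).

For class C, with $M\le d$, we use the reduction to pure states of
Ref.~\cite{PSTW}. It relies on the random purification channel \cite{TWZ,LT}:
for all $n,d,r$ there is a channel that maps $\rho^{\otimes n}$, for every
$\rho$ of rank at most $r$, to the Haar mixture of the states
$|\psi\rangle\langle\psi|^{\otimes n}$ over the purifications
$\psi\in\mathbb{C}^d\otimes\mathbb{C}^r$ of $\rho$. Bob applies it to each
letter separately. Our bounds will hold for every choice of the
purifications, so we fix them. We view them as $d\times r$ matrices, with
$\rho=\psi\psi^\dagger$.

Bob next performs the covariant pure-state measurement \cite{Hayashi}. Its
outcome is a unit vector $\chi$ with density proportional to
$|\langle\chi|\psi\rangle|^{2n}$. He draws an independent number $\Gamma$ from
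the gamma distribution of shape $n+dr$ and unit scale, and sets
\begin{equation}
 X=\sqrt\Gamma\,\chi,\qquad \sigma=\frac{XX^\dagger}{n+1}.
\end{equation}
In polar coordinates one sees that $X$ has density proportional to
$|\Tr[\psi^\dagger X]|^{2n}e^{-\|X\|_2^2}$. Hence $X=\xi\psi+g$, where
$|\xi|^2$ has mean and variance $n+1$, and $g$ is a standard complex Gaussian
vector orthogonal to $\psi$. For $0\le E\le\openone$ we have
$\|Eg\|_2\le\|g\|\sqrt{\Tr E}$, and so
\begin{equation} \label{collective}
 (n+1)\bigl|\Tr[E(\sigma-\rho)]\bigr|\le\bigl||\xi|^2-n-1\bigr|
 +2|\xi|\,\|g\|\sqrt{\Tr E}+\|g\|^2\,\Tr E .
\end{equation}

Adding an independent standard Gaussian multiple of $\psi$ to $g$ gives a
matrix $\tilde g$ with independent standard complex Gaussian entries. Each
$|\langle u|\tilde g|u'\rangle|^2$ is an exponential variable of mean one. By
the union bound, the largest of $N$ such variables has mean at most
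$1+\ln N$. Jensen's inequality and the nets now give
\begin{equation}
 \Ex\max_i\|g_i\|^2\le\Ex\max_i\|\tilde g_i\|^2
 \le4\bigl[1+\ln(M\,81^{2d})\bigr]\le40h .
\end{equation}
We sum (\ref{collective}) over the letters and use $\sum_i\Tr E_i\le D$ and
the Cauchy--Schwarz inequality. With $x=40hD/(Mn)\ge1/n$, inequality
(\ref{plugin}) becomes $\Delta\le2(n^{-1/2}+2\sqrt x+x)$. Since also
$\Delta\le1$, it follows that
\begin{equation} \label{upC}
 \Delta_{\rm C}\le8\sqrt x\le72\sqrt{dk/n}.
\end{equation}
This is the remaining upper bound in (\ref{main1}).

\section{Ultimate limits}
\label{lower}

We bound the worst case from below by an average over a random alphabet. The
letters come in pairs, tilted in opposite directions from a known subspace
towards an unknown one. The correlation between the receiver and the tilt is
then bounded by an integration by parts. This is the mechanism of the van
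Trees inequality \cite{GillLevit}, which was combined with bounds on the trace
of the Fisher information in Refs.~\cite{GillMassar,NZ} to study state
estimation. We need an operator form of it, because in class Q there is no
estimator. A small amplitude in an unknown subspace is also used in
Ref.~\cite{QEC}, for error correction with unknown noise.

Let $m=\lfloor\min\{M,d\}/2\rfloor$. Let $\kappa=\lfloor k\rfloor$ if $M\le d$
and $\kappa=1$ otherwise, and put $a=m\kappa\le d/2$. Fix mutually orthogonal
projectors $P_1,\ldots,P_m$ of rank $\kappa$, whose sum $P_A$ projects onto a
subspace $A$. Fix also a subspace $B\perp A$ of dimension $b\ge a$, with
projector $P_B$. Let $V$ be a Haar-random isometry from $A$ to $B$, extended by
zero on $A^\perp$. The first $2m$ letters are
\begin{equation} \label{letters}
 \rho_{j\pm}=\frac1\kappa\,(cP_A\pm sV)\,P_j\,(cP_A\pm sV)^\dagger,
 \qquad 0<s\le\tfrac12,\quad c=\sqrt{1-s^2}.
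\end{equation}
Any surplus letters are set equal to $P_1/\kappa$. All letters have rank
$\kappa\le r$. The symbol $\Ex$ now denotes the mean over $V$.

If $V$ is known, the mutually orthogonal projectors
$\frac12(P_A\pm V)P_j(P_A\pm V)^\dagger$ identify each letter (\ref{letters})
with probability $(c+s)^2/2$. Thus $W_{\rm opt}\ge m(1+2cs)$. For an arbitrary
receiver put
\begin{equation}
 Z_j=\Pi_{j+}-\Pi_{j-},\qquad F_j=\av{Z_j},\qquad
 T=\frac1a\,\Ex\,{\rm Re}\sum_j\Tr[F_jVP_j].
\end{equation}
The contribution of the $j$th pair to $W$ is
\begin{equation}
 \frac1\kappa\Tr\bigl[(E_{j+}+E_{j-})(c^2P_j+s^2VP_jV^\dagger)\bigr]
 +\frac{2cs}{\kappa}\,{\rm Re}\,\Tr[F_jVP_j].
\end{equation}
The first term is at most $1$. For $j=1$, this term and the contribution of
the surplus letters together are at most $1+s^2$. Hence
\begin{equation} \label{gap}
 M\,\Ex\Delta\ge2cs\,m\,(1-T)-s^2 .
\end{equation}
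We will show that in the three classes
\begin{equation} \label{Tbound}
 T\le s\sqrt{8n/\nu},\qquad
 \nu_{\rm Q}=m\kappa^2,\quad \nu_{\rm C}=b\kappa,\quad \nu_{\rm S}=b\kappa^2 .
\end{equation}

Let $H_\alpha$, $\alpha=1,\ldots,b^2$, be a Hilbert--Schmidt orthonormal basis
of the Hermitian operators supported on $B$, so that
$\sum_\alpha H_\alpha^2=bP_B$. Let $\partial_\alpha$ be the derivative along
$V\mapsto e^{{\rm i}tH_\alpha}V$ at $t=0$. Then
$\partial_\alpha V={\rm i}H_\alpha V$ and
$\sum_\alpha\partial_\alpha^2V=-bV$. The rotation $e^{{\rm i}tH_\alpha}$ acts
trivially on $A$, so this change of $V$ conjugates every letter by it.
Therefore
\begin{equation}
 \partial_\alpha\omega={\rm i}[J_\alpha,\omega],\qquad
 J_\alpha=\sum_l\bigl(H_\alpha^{(l)}-\Tr[\omega H_\alpha^{(l)}]\bigr),
\end{equation}
where $H_\alpha^{(l)}$ acts on copy $l$. Variances add over independent
copies. Each of the $2mn$ copies of the states (\ref{letters}) has weight
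$s^2$ in $B$, and the other copies have none. Thus
\begin{equation} \label{variance}
 {\cal V}\equiv\sum_\alpha\Tr[\omega J_\alpha^2]\le2mn\,b\,s^2 .
\end{equation}
Invariance of the Haar measure gives
$\Ex[f\,\partial_\alpha f']=-\Ex[f'\,\partial_\alpha f]$ for smooth functions
$f,f'$ of $V$. We substitute $V=-b^{-1}\sum_\alpha\partial_\alpha^2V$ in the
definition of $T$ and move one derivative to $F_j$. The result is
\begin{equation} \label{parts}
 ab\,T=\Ex\,{\rm Re}\sum_{j,\alpha}
 \Tr\bigl[Z_j\,(\partial_\alpha\omega\otimes{\rm i}H_\alpha VP_j)\bigr].
\end{equation}
All three bounds (\ref{Tbound}) follow from this identity.

In class Q put $K=\sum_\alpha J_\alpha\otimes H_\alpha$. We omit identity
factors, so that $\omega$ acts on the calibration copies while $V$, $P_j$ and
$P_B$ act on the signal. Then $K=P_BK$ and $\Tr[\omega K^2]={\cal V}$. The sum
in (\ref{parts}) equals $\sum_j\Tr[Z_j(\omega K-K\omega)VP_j]$.

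We also have $\sum_jZ_j^2\le\openone$. Indeed, let
$\Lambda_j=\Pi_{j+}+\Pi_{j-}$. From $-\Lambda_j\le Z_j\le\Lambda_j$ it follows
that $Z_j=\Lambda_j^{1/2}C_j\Lambda_j^{1/2}$ with a Hermitian contraction
$C_j$, and then $\Lambda_j\le\openone$ gives $Z_j^2\le\Lambda_j$. Using this,
$\sum_jVP_jV^\dagger\le\openone$ and the Cauchy--Schwarz inequality, we obtain
\begin{align}
 \Bigl|\sum_j\Tr[Z_j\omega KVP_j]\Bigr|^2
 &\le\sum_j\|Z_j\omega^{1/2}P_B\|_2^2\;\sum_j\|\omega^{1/2}KVP_j\|_2^2
 \le b\,{\cal V},\\
 \Bigl|\sum_j\Tr[Z_jK\omega VP_j]\Bigr|^2
 &\le\sum_j\|P_j\omega^{1/2}Z_j\|_2^2\;\sum_j\|K\omega^{1/2}VP_j\|_2^2
 \le a\,{\cal V}.
\end{align}
With $a\le b$ and (\ref{variance}) this yields $ab\,T\le2bs\sqrt{2mn}$, which
is (\ref{Tbound}) for class Q.

In classes C and S let $p_z=\Tr[G_z\omega]$ and
$F^z=\sum_jP_j(E^z_{j+}-E^z_{j-})$. The sum in (\ref{parts}) is now
$\sum_{z,\alpha}(\partial_\alpha p_z)\Tr[{\rm i}H_\alpha VF^z]$. Since
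$\sum_\alpha|\Tr[H_\alpha VF^z]|^2\le\|F^z\|_2^2\le a$, we have
\begin{equation} \label{fisher}
 ab\,T\le\Ex\sqrt{aI},\qquad
 I=\sum_{z,\alpha}\frac{(\partial_\alpha p_z)^2}{p_z}.
\end{equation}
Here $I$ is the trace of the Fisher information. Outcomes with $p_z=0$ have
$\partial_\alpha p_z=0$ and are omitted. For any POVM the Cauchy--Schwarz
inequality gives
$(\partial_\alpha p_z)^2\le4p_z\Tr[G_zJ_\alpha\omega J_\alpha]$. Hence
$I\le4{\cal V}\le8mnbs^2$, which proves (\ref{Tbound}) for class C.

In class S the information is smaller by a factor $\kappa$. Each state
(\ref{letters}) satisfies $\rho P_B\rho=(s^2/\kappa)\rho$. For a POVM element
$G$ on one copy,
\begin{equation}
 \sum_\alpha\bigl(\partial_\alpha\Tr[G\rho]\bigr)^2
 \le4\|P_B\rho GP_B\|_2^2=\frac{4s^2}{\kappa}\Tr[P_BG\rho G]
 \le\frac{4s^2}{\kappa}\Tr[G\rho]\,\Tr[GP_B].
\end{equation}
The last step is $\Tr[XX']\le\Tr X\,\Tr X'$ for the positive operators
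$X=G^{1/2}\rho G^{1/2}$ and $X'=G^{1/2}P_BG^{1/2}$. Dividing by $\Tr[G\rho]$
and summing over the POVM shows that one copy yields information at most
$4s^2b/\kappa$. A copy of a surplus letter yields none. The information in an
adaptive sequence is the sum of the mean conditional informations of its
steps, because each conditional score has zero mean given the past. Hence
$I\le8mnbs^2/\kappa$, and (\ref{fisher}) proves (\ref{Tbound}) for class S.

Now choose $s=\frac12\min\{1,\sqrt{\nu/(8n)}\}$. Then $T\le\frac12$, and
(\ref{gap}) gives $M\,\Ex\Delta\ge ms(c-s)\ge ms/3$. Consequently
\begin{equation} \label{low}
 \Delta_{\rm X}\ge\frac{m}{6M}
 \min\Bigl\{1,\sqrt{\frac{\nu_{\rm X}}{8n}}\Bigr\},
 \qquad{\rm X}={\rm Q},{\rm C},{\rm S}.
\end{equation}
For $M\le d$ we have $m\ge M/3$ and $\kappa\ge k/2$, and we may take
$b=d-a\ge d/2$. This completes the proof of (\ref{main1}). For $M>d$ we have
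$\nu_{\rm Q}=m\ge d/3$, so (\ref{low}) proves (\ref{main2}) whenever
$\ln M<2d$.

It remains to treat $\ln M\ge2d$, where the difficulty is to find one useful
letter among many. Distribute the letters over $m=\lfloor d/2\rfloor$
orthogonal two-dimensional blocks, at least $L=\lfloor M/m\rfloor$ to each. In
this range $L\ge32$ and $L\ge\sqrt M$, so that $\ln L\ge h/3$. Within a block
write
\begin{equation}
 |\theta,\phi\rangle=\cos\theta\,|0\rangle+e^{{\rm i}\phi}\sin\theta\,|1\rangle ,
\end{equation}
and fix $0<\theta\le\frac1{10}$. One uniformly chosen letter $i_*$ of the block
has the state $\rho_*=|5\theta,0\rangle\langle5\theta,0|$. The others have the
states $|\theta,\phi_i\rangle$ with independent uniform phases. Different
blocks are drawn independently.

The overlap of $|5\theta,0\rangle$ with any other letter of its block is at
most $\cos4\theta$. Discriminating one such pair in every block shows that
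$W_{\rm opt}\ge m(1+\sin4\theta)$. On the other hand, the operator
\begin{equation}
 Y=(\cos\theta+\sin\theta)\bigl(\cos\theta\,|0\rangle\langle0|
 +\sin\theta\,|1\rangle\langle1|\bigr)
\end{equation}
has trace $1+\sin2\theta$. It dominates every
$|\theta,\phi\rangle\langle\theta,\phi|$, because
$\langle\theta,\phi|Y^{-1}|\theta,\phi\rangle=1$. The block therefore
contributes at most $\Tr Y+\Tr[E_{i_*}(\rho_*-Y)_+]$ to $W$, where $(\cdot)_+$
is the positive part. Moreover,
\begin{equation}
 \Tr(\rho_*-Y)_+\le\Tr\bigl(\rho_*-|\theta,0\rangle\langle\theta,0|\bigr)_+
 =\sin4\theta .
\end{equation}
Let $\gamma$ be the best probability of guessing $i_*$ from the calibration
copies of its block. One way to guess is to simulate the other blocks and run
Bob's receiver on a fixed signal proportional to $(\rho_*-Y)_+$. The mean of
$\Tr[E_{i_*}(\rho_*-Y)_+]$ is thus at most $\gamma\sin4\theta$. If
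$\gamma\le\frac14$ in every block, we conclude that
\begin{equation} \label{loggap}
 M\Delta_{\rm Q}\ge m\bigl(\tfrac34\sin4\theta-\sin2\theta\bigr)
 \ge m\theta/2 .
\end{equation}

To bound $\gamma$, let $\tau$ be the phase average of
$|\theta,\phi\rangle\langle\theta,\phi|^{\otimes n}$, and let
$\Psi=|5\theta,0\rangle^{\otimes n}$. In the basis of symmetric states with
$q$ excitations, $\tau$ is diagonal with entries
$\binom nq\sin^{2q}\theta\,\cos^{2(n-q)}\theta$. The squared amplitudes of
$\Psi$ are given by the same formula at the angle $5\theta$, and are at most
$25^q$ times larger. Split $\Psi=\Psi'+\Psi''$ into its parts with $q\le\ell$
and $q>\ell$. Then $\langle\Psi'|\tau^{-1}|\Psi'\rangle\le2\cdot25^\ell$,
whence
\begin{equation}
 |\Psi\rangle\langle\Psi|\le2|\Psi'\rangle\langle\Psi'|
 +2|\Psi''\rangle\langle\Psi''|
 \le4\cdot25^\ell\,\tau+2|\Psi''\rangle\langle\Psi''| .
\end{equation}
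Markov's inequality gives $\|\Psi''\|^2\le25n\theta^2/(\ell+1)$. Given $i_*$,
the calibration state of the block is a product of $|\Psi\rangle\langle\Psi|$
at position $i_*$ and $\tau$ at all other positions. The product with $\tau$
at every position does not depend on $i_*$, so
\begin{equation}
 \gamma\le\frac{4\cdot25^\ell}{L}+\frac{50\,n\theta^2}{\ell+1}.
\end{equation}
Let $\ell\ge0$ be the largest integer with $25^\ell\le L/32$, and let
$\theta=\min\{\frac1{10},\sqrt{(\ell+1)/(400n)}\}$. Then $\gamma\le\frac14$.
Also $L<800^{\ell+1}$, which implies $\ell+1\ge h/21$. Inequality
(\ref{loggap}) with $m\ge d/3$ now gives the lower bound in (\ref{main2}),
and the main result is proved.

\section{Examples}
\label{examples}

In the first example the alphabet is binary, so that $r/2\le k\le r$. The
receiver defined by (\ref{swap}) simply measures the sign of $R_1-R_2$. By
(\ref{main1}) and (\ref{low}), the numbers of copies per letter that are
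necessary and sufficient for an excess $\epsilon<1/18$ are
\begin{equation}
 n_{\rm Q}\asymp\frac{r^2}{\epsilon^2},\qquad
 n_{\rm C}\asymp\frac{dr}{\epsilon^2},\qquad
 n_{\rm S}\asymp\frac{dr^2}{\epsilon^2}.
\end{equation}
For $r=d$ and $\epsilon$ of order $1/d$ the last expression has the order
$d^5$ found in Ref.~\cite{DM}. Here it holds for every rank and every small
$\epsilon$, and adaptive strategies are included. For the two qubit states of
Ref.~\cite{Jezek}, inequalities (\ref{upQ}) and (\ref{low}) give
\begin{equation}
 \frac1{34\sqrt n}\le\Delta_{\rm Q}\le\sqrt{\frac2n}.
\end{equation}
This is compatible with the local $1/n$ law of Ref.~\cite{Guta}, since the
hardest pairs (\ref{letters}) approach each other as $n$ grows.

In the second example there are $M\le d$ pure letters. Then
$n_{\rm Q}\asymp M/\epsilon^2$, whereas
$n_{\rm C}\asymp n_{\rm S}\asymp d/\epsilon^2$. Collective calibration gains
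at most a constant factor, but a quantum memory gains the factor $d/M$. The
absence of a memory advantage for pure qubits \cite{Sentis12} thus has no
worst-case analogue in high dimension. Separations of this kind are known for
inference tasks with quantum outputs \cite{LTHC}; here the output is one
classical letter.

The order of $\Delta_{\rm Q}$ in (\ref{main1}) remains the optimal excess per
letter, for any rank, if Bob stores a whole message of independent
equiprobable letters and decodes it jointly. For the lower bound take $b=a$
in section \ref{lower}. The average of the letters is then independent of $V$,
so Bob could prepare the rest of the message himself. For the upper bound he
applies the dimension reduction channel \cite{Yoshida,LT} to all the systems.
When they share a $D$-dimensional support, this channel transfers them to
$\mathbb{C}^D$ up to a common Haar-random unitary. Inequality (\ref{upC})
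then holds with $d$ replaced by $D=Mk$.

In the third example there are $M\le d$ letters and nothing is assumed about
the channel, so $r=d$ and $k=d/M$. The total lengths of the calibration are
\begin{equation}
 Mn_{\rm Q}\asymp Mn_{\rm C}\asymp\frac{d^2}{\epsilon^2},\qquad
 Mn_{\rm S}\asymp\frac{d^3}{M\epsilon^2}.
\end{equation}
Reconstructing every letter to trace distance $\epsilon$ would take of the
order of $Md^2/\epsilon^2$ copies collectively and $Md^3/\epsilon^2$ copies
one by one. Discrimination is cheaper by the factors $M$ and $M^2$. For $M=d$
the three classes coincide, and a fixed single-copy measurement on
$O(d/\epsilon^2)$ copies of each letter is optimal up to a constant.

\section{Conclusion}
\label{summary}

Relations (\ref{main1}) and (\ref{main2}) give the worst-case price of not
knowing an equiprobable alphabet, for all values of the parameters and with
no logarithmic gaps. They also show how much can be gained in the worst case
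by merging estimation with the design of the measurement, as proposed in
Ref.~\cite{Jezek}. If the calibration leaves only classical data, suitable
estimates followed by optimization of the POVM are within a constant factor
of any other strategy in the same class. If the copies can be stored, the
calibration is shorter by a further factor of order $\max\{1,d/(Mr)\}$. For
$M\le d$ this optimum is reached by the extremal equations (\ref{extremal})
with the operators (\ref{swap}). We have not determined the best constants,
the gate complexity of this receiver, or the cost when a limited number of
copies can be measured together.

\end{document}
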